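# The Cameron–Erdős Problem for the Alternating Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cameron–Erdős problem asks for the number of sum-free subsets of $\{1,\dots,n\}$. Its analogue in a finite group asks for the number of subsets with no solution to $ab=c$. We solve this problem for the alternating group $A_n$. Let $\alpha_n$ be the largest size of a product-free subset of $A_n$. We prove that there are $(2+o(1))\,n\binom{n-1}{k_n}2^{\alpha_n}$ product-free subsets, where $k_n=\lceil(\sqrt{32n+25}-5)/8\rceil$. Almost all of them lie in one of the extremal sets proposed by Crane. The proportion lying in no Crane set is $(3/4)^{(1+o(1))(n-1)!/(4e)}$. We obtain this rate by counting independent sets in forbiddance graphs. A weighted form of the count also gives the optimal constant, $1/(2e)$, in the exact stability theorem of Keevash, Lifshitz and Minzer.

**Contents**

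1. Introduction
2. Crane sets
3. Forbiddance graphs
4. Rooted sets
5. Proof of Theorem 1.3
6. Proof of Theorem 1.4 and other applications
7. Future work

## 1. Introduction

### 1.1. Background

A subset $A$ of a group is **product-free** if there are no $a,b,c\in A$, not necessarily distinct, with $ab=c$. In an abelian group such a set is called sum-free. Cameron and Erdős [CE90] conjectured that $\{1,\dots,n\}$ has $O(2^{n/2})$ sum-free subsets. Green [Gre04] and Sapozhenko [Sap03] proved this.

The same question has been studied in finite groups. Alon [Alo91] showed that every group $G$ has at most $2^{(1/2+o(1))|G|}$ product-free subsets. Lev, Łuczak and Schoen [LLS01], and independently Sapozhenko, found an asymptotic formula for abelian groups of even order. Green and Ruzsa [GR05] found the asymptotics of the logarithm of the count for all abelian groups. Alon, Balogh, Morris and Samotij [ABMS14] counted sum-free sets of a given size. Among non-abelian groups, Petrosyan [Pet05] treated those with a subgroup of index two. To our knowledge, no asymptotic formula was known for any infinite family of non-abelian simple groups.

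Such groups behave differently. Answering a question of Babai and Sós [BS85], Gowers [Gow08] showed that their product-free subsets have density tending to zero. For $A_n$, the work of Kedlaya [Ked97] and Eberhard [Ebe16] determined the largest density up to logarithmic factors. Crane conjectured that the following sets are extremal. We compose permutations by $(\sigma\tau)(y)=\sigma(\tau(y))$, and write $[n]=\{1,\dots,n\}$.

**Definition 1.1.** For $x\in[n]$ and $I\subseteq[n]\setminus\{x\}$ with $1\le |I|\le n/2$, let
$$F(x,I):=\{\sigma\in A_n:\ \sigma(x)\in I,\ \sigma(I)\cap I=\emptyset\}.$$
A **Crane set** is a set of the form $F(x,I)$ or $F(x,I)^{-1}$. A product-free subset of $A_n$ is **exceptional** if it lies in no Crane set.

Crane sets are product-free, since $\sigma\tau(x)\notin I$ whenever $\sigma,\tau\in F(x,I)$. Keevash, Lifshitz and Minzer proved Crane's conjecture, together with two stability statements. Write $\alpha=\alpha_n$ for the largest size of a product-free subset of $A_n$.

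**Theorem 1.2** ([KLM24, Theorems 1.1–1.3]). *There is an absolute constant $c>0$ such that the following hold for all sufficiently large $n$ and all product-free $A\subseteq A_n$.*

1. *If $|A|=\alpha$, then $A$ is a Crane set.*
2. *If $|A|\ge n^{-0.66}|A_n|$, then $|A\setminus F|<n^{-0.66}|A_n|$ for some Crane set $F$.*
3. *If $|A|>\alpha-c|A_n|/n$, then $A$ lies in a Crane set.*

Since $\alpha$ has order $n^{-1/2}|A_n|$, part (2) quickly implies that $A_n$ has $2^{(1+o(1))\alpha}$ product-free subsets. This leaves an undetermined factor of $\exp(O(n^{-0.66}|A_n|\log n))$. Part (3) does not remove it, because a typical product-free set has only about $\alpha/2$ elements. We determine the count up to a factor $1+o(1)$, and find the exponential rate of the remainder.

### 1.2. Main results

For $\lambda>0$, give a set $A$ the **weight** $\lambda^{|A|}$. The weight of a family is the sum of the weights of its members. Let $E_n(\lambda)$ be the weight of the family of exceptional subsets of $A_n$, and put
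$$\theta:=\frac{1+2\lambda}{(1+\lambda)^2}=1-\Big(\frac{\lambda}{1+\lambda}\Big)^2 .$$
All our results follow from one estimate.

**Theorem 1.3.** *Fix $\lambda_0>0$. As $n\to\infty$, uniformly for $\lambda\ge\lambda_0$,*
$$E_n(\lambda)=(1+\lambda)^{\alpha}\,\theta^{(1+o(1))(n-1)!/(4e)}.$$

To state the counting theorem, define
$$f_k:=\frac{k\,(n-k)!\,(n-k-1)!}{2\,(n-2k)!},\qquad k_n:=\Big\lceil\frac{\sqrt{32n+25}-5}{8}\Big\rceil .$$
We show in Section 2 that $|F(x,I)|=f_{|I|}$ and that $\alpha=f_{k_n}$ for large $n$.

**Theorem 1.4.** *The number of product-free subsets of $A_n$ is*
$$2n\sum_{k=1}^{\lfloor n/2\rfloor}\binom{n-1}{k}2^{f_k}\;+\;2^{\alpha}\Big(\frac34\Big)^{(1+o(1))(n-1)!/(4e)}. \tag{1.1}$$
*In particular, it equals*
$$(2+o(1))\,n\binom{n-1}{k_n}2^{\alpha}, \tag{1.2}$$
*and almost every product-free subset of $A_n$ lies in a product-free set of maximum size.*

Other values of $\lambda$ give two further results.

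- The largest exceptional set has $\alpha-(1+o(1))|A_n|/(2en)$ elements. Thus Theorem 1.2(3) holds for every $c<1/(2e)$ and for no $c>1/(2e)$ (Theorem 6.1).
- For fixed $\varepsilon>0$ and every $m$ with $\varepsilon\alpha\le m<\alpha$, almost every product-free set of size $m$ lies in a Crane set (Theorem 6.2).

The proof follows the scheme used in the abelian case [LLS01, GR05, ABMS14]. One first locates a set near an extremal set $F$, and then shows that elements outside $F$ are too costly. In the abelian results of this type, one outside element restricts a positive proportion of $F$. In $A_n$ it may restrict only a proportion of order $n^{-1/2}$, which is far smaller than the error allowed by Theorem 1.2(2). We therefore assign a *width* to the set of outside elements. We show that the cost of this set is at least proportional to its width, and that the number of choices for it is negligible on that scale.

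Apart from standard facts about $A_n$, we use only Theorem 1.2(1), (2) and a theorem of Gowers, stated as Theorem 4.1.

Section 2 computes the sizes and intersections of Crane sets. Section 3 bounds the cost of the outside elements, and Section 4 counts the choices for them. Section 5 combines the two estimates. Section 6 derives the applications, and Section 7 lists open questions.

## 2. Crane sets

Throughout, $n$ is sufficiently large. Put
$$N:=|A_n|,\qquad M:=N/n=(n-1)!/2,\qquad D_{y\to z}:=\{\sigma\in A_n:\sigma(y)=z\}.$$
Then $|D_{y\to z}|=M$, and the exponent $(n-1)!/(4e)$ in Theorem 1.3 equals $M/(2e)$. Asymptotic notation refers to $n\to\infty$. It may depend on $\lambda_0$ and is uniform in every other parameter.

The group $A_n$ is $(n-2)$-transitive. Hence, for $r\le n-2$, prescribing distinct images for $r$ distinct points leaves exactly $N/(n)_r$ permutations. Here $(n)_r=n(n-1)\cdots(n-r+1)$.

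**Lemma 2.1.** *Let $r\in\{1,2\}$. Let $y_1,\dots,y_r$ be distinct points, and let $z_1,\dots,z_r$ be distinct points. Let $P,Q\subseteq[n]$ have size at most $2\sqrt n$, and suppose that no index $a$ has both $y_a\in P$ and $z_a\in Q$. Then the number of $\sigma\in A_n$ with $\sigma(y_a)=z_a$ for all $a$ and $\sigma(P)\cap Q=\emptyset$ is*
$$\big(1+O(n^{-1/2})\big)\,Nn^{-r}e^{-|P||Q|/n}.$$

*Proof.* Let $P'=P\setminus\{y_1,\dots,y_r\}$ and $Q'=Q\setminus\{z_1,\dots,z_r\}$. Given the prescribed images, the remaining condition is $\sigma(P')\cap Q'=\emptyset$. The count is therefore
$$\frac{N}{(n)_r}\prod_{s=0}^{|P'|-1}\Big(1-\frac{|Q'|}{n-r-s}\Big).$$
Each factor of the product is $\exp(-|Q|/n+O(1/n))$, and there are $|P|+O(1)$ factors. ∎

**Lemma 2.2.** *We have $|F(x,I)|=f_{|I|}$. Moreover, the following hold.*

1. *$\alpha=f_{k_n}$, and $f_k\le(1-n^{-3})\alpha$ for every $k\ne k_n$.*
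2. *$\alpha=(1+o(1))M\sqrt{n/(2e)}$.*
3. *If $f_k\ge\alpha-n^{0.35}M$, then $|k-\sqrt{n/2}|\le n^{0.43}$.*

*Proof.* Let $|I|=k$. There are $k$ choices for $\sigma(x)$, then $(n-k)_k$ choices for the images of $I$, and then $(n-k-1)!/2$ even completions. This gives $f_k$.

For (1), we have
$$\frac{f_{k+1}}{f_k}=\frac{(k+1)(n-2k)(n-2k-1)}{k(n-k)(n-k-1)}. \tag{2.1}$$
The numerator minus the denominator is
$$\Delta=n^2-(2k^2+4k+1)n+k(k+1)(3k+2).$$
This is positive for $k=1$. For $k\ge2$, regard $\Delta$ as a quadratic in $n$. Its discriminant is $4k^4+4k^3+1$, which lies strictly between $(2k^2+k-1)^2$ and $(2k^2+k)^2$. So the smaller root is less than $2k\le n$. Twice the larger root lies strictly between $4k^2+5k$ and $4k^2+5k+1$.

It follows that $\Delta>0$ if $2n>4k^2+5k$, and $\Delta<0$ otherwise. Since $k_n$ is the least $k$ with $4k^2+5k\ge2n$, the sequence $f_k$ increases strictly up to $k_n$ and decreases strictly afterwards. By Theorem 1.2(1), $\alpha=f_{k_n}$. The numerator and denominator in (2.1) are distinct integers of size at most $n^3$, which gives the stated gap.

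For (2) and (3), put $t=k/\sqrt n$ and $h(t)=te^{-t^2}$. For $t\le2$, Lemma 2.1 gives
$$\frac{f_k}{M\sqrt n}=h(t)+O(n^{-1/2}).$$
The function $h$ has a unique maximum, at $t=1/\sqrt2$, and $h''$ is negative there. This proves (2). In (3), the case $t>2$ is excluded by the monotonicity just proved. Hence $(t-1/\sqrt2)^2=O(n^{-0.15})$, so $|k-\sqrt{n/2}|=O(n^{0.425})$. ∎

**Definition 2.3.** A pair $(x,I)$ is **admissible** if $x\notin I$ and $\big||I|-\sqrt{n/2}\big|\le n^{0.45}$.

For an admissible pair and $i\in I$, Lemma 2.1 gives
$$|F(x,I)\cap D_{x\to i}|=(e^{-1/2}+o(1))M. \tag{2.2}$$

We label the Crane set $F(x,I)^{\pm1}$ by $(x,I,\pm)$. There are $2^{O(n)}$ labels.

**Lemma 2.4.** *Crane sets $F,F'$ with different labels satisfy $|F\cap F'|\le\alpha-M/2$.*

*Proof.* By Lemma 2.2(3), we may assume that both labels involve admissible pairs. After inverting both sets if necessary, we have $F=F(x,I)$.

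Suppose that $F'=F(x,I')$. By symmetry we may assume that there is some $i\in I\setminus I'$. Then $F\cap D_{x\to i}$ is disjoint from $F'$, and the claim follows from (2.2).

If $F'=F(x',I')$ with $x'\ne x$, then $|F\cap F'|\le|I||I'|N/(n)_2=O(M)$.

If $F'=F(x',I')^{-1}$, then each $\sigma\in F\cap F'$ has $\sigma(x)\in I$ and $\sigma(i')=x'$ for some $i'\in I'$. The case $i'=x$ contributes at most $M$ elements. The other cases contribute at most $|I||I'|N/(n)_2=O(M)$. In the last two situations the claim follows from Lemma 2.2(2). ∎

## 3. Forbiddance graphs

From now on $\lambda\ge\lambda_0$. The ratio $\log(1/\theta)/\log(1+\lambda)$ is continuous and positive, is at most $1$, and tends to $1$ as $\lambda\to\infty$. Hence there is $c_0=c_0(\lambda_0)>0$ with
$$(1+\lambda)^{-1}\le\theta\le(1+\lambda)^{-c_0}. \tag{3.1}$$
In particular, factors of the form $2^{O(n)}$, $e^{o(M)}$ or $(1+\lambda)^{o(M)}$ may all be written as $\theta^{o(M)}$.

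In this section we fix an admissible pair $(x,I)$. Write $F=F(x,I)$ and $k=|I|$, so that $k^2/n=1/2+o(1)$.

**Definition 3.1.** For $S\subseteq A_n\setminus F$, the **forbiddance graph** $\Gamma(S)$ has vertex set $F$. Vertices $\sigma$ and $\tau$, possibly equal, are joined if
$$g\sigma=\tau,\qquad \sigma g=\tau,\qquad\text{or}\qquad\sigma\tau=g$$
for some $g\in S$. For a graph or digraph $\Gamma$, let $Z(\Gamma)$ be the weight of its family of independent sets. A vertex with a loop lies in no independent set.

If $A$ is product-free and $A\setminus F=S$, then $A\cap F$ is independent in $\Gamma(S)$.

The name comes from Zhao [Zha10]. In non-abelian groups, Amit et al. [ACH+26] count the independent sets of such graphs by splitting the maps $y\mapsto g^{-1}y$ and $y\mapsto y^{-1}g$ into cycles. They observe that cycles of length two contribute the most. We need a weighted version of this observation that also allows paths.

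**Lemma 3.2.** *Let $\Gamma$ be a digraph on $V$ with $L$ arcs, loops allowed, in which all in-degrees and out-degrees are at most one. Then*
$$Z(\Gamma)\le(1+\lambda)^{|V|}\theta^{L/2}.$$
*If no vertex is both a head and a tail, then $Z(\Gamma)=(1+\lambda)^{|V|}\theta^{L}$.*

*Proof.* The quantity $Z$ is multiplicative over components. An isolated vertex contributes $1+\lambda$, and a single edge contributes $1+2\lambda=(1+\lambda)^2\theta$. This proves the second statement.

In general, the components are directed paths and cycles. A path with $\ell$ arcs contains $\lceil\ell/2\rceil$ disjoint edges, which gives the bound for paths. A cycle with $\ell$ arcs contributes the trace of $T^\ell$, where
$$T=\begin{pmatrix}1&\sqrt\lambda\\ \sqrt\lambda&0\end{pmatrix}.$$
The eigenvalues $\mu_1,\mu_2$ of $T$ are real and satisfy $\mu_1^2+\mu_2^2=1+2\lambda$. For $\ell\ge2$, the trace is therefore at most $(1+2\lambda)^{\ell/2}=(1+\lambda)^\ell\theta^{\ell/2}$. For $\ell=1$ the trace is $1$, and the same bound holds. ∎

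Each $g\notin F$ defines two partial injections of $F$. A **left arc** of $g$ is an arc $\sigma\to g\sigma$ with both ends in $F$. A **product arc** of $g$ is an arc $\tau\to g\tau^{-1}$ with both ends in $F$. Both kinds are edges of $\Gamma(\{g\})$.

**Lemma 3.3.** *Let $g\in A_n\setminus F$, and put $J=g^{-1}(I)$ and $\rho=e^{-k|I\cup J|/n}$. Note that $\rho\ge e^{-1}-o(1)$.*

1. *If $i\in I$ and $g(i)\in I$, then $g$ has $(1+o(1))\rho M$ left arcs from $D_{x\to i}$ to $D_{x\to g(i)}$.*
2. *Suppose that $g(x)\notin I$. Every product arc $\tau\to\sigma$ of $g$ satisfies $\tau^{-1}(x)\in J$ and $\sigma^{-1}(g(x))\in I$. For each $j\in J$, there are $(1+o(1))\rho kM/n$ product arcs with $\tau^{-1}(x)=j$.*

*Proof.* In (1), the tails are the permutations $\sigma$ with $\sigma(x)=i$ and $\sigma(I)\cap(I\cup J)=\emptyset$. Lemma 2.1 applies because $x\notin I$.

In (2), we have $g\tau^{-1}\in F$ if and only if $\tau^{-1}(x)\in J$ and $\tau(J)\cap I=\emptyset$. Also $\sigma^{-1}(g(x))=\tau(x)\in I$. The tails with $\tau^{-1}(x)=j$ are the permutations satisfying
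$$\tau(x)\in I,\qquad\tau(j)=x,\qquad\tau(I\cup J)\cap I=\emptyset.$$
Since $x\notin I\cup J$, Lemma 2.1 applies with $r=2$ to each of the $k$ values of $\tau(x)$. ∎

We first find the cost of a single outside element.

**Lemma 3.4.** *For every $g\in A_n\setminus F$,*
$$Z(\Gamma(\{g\}))\le(1+\lambda)^{|F|}\theta^{(1-o(1))M/(2e)}.$$
*Moreover, if $g(I)\cap I=\emptyset$, then $g$ has $(1+o(1))M/(2e)$ product arcs, and only $o(M)$ vertices are both the head of one and the tail of one.*

*Proof.* If $g(I)\cap I\ne\emptyset$, then $g$ has at least $(1-o(1))M/e$ left arcs by Lemma 3.3(1). The first part of Lemma 3.2 gives the bound.

Suppose that $g(I)\cap I=\emptyset$. Then $g(x)\notin I$, because $g\notin F$. Also $|I\cup J|=2k$. By Lemma 3.3(2), the number of product arcs is
$$(1+o(1))\,e^{-1}k^2M/n=(1+o(1))M/(2e).$$
A vertex $\pi$ that is both a head and a tail satisfies
$$\pi(x)\in I,\qquad\pi^{-1}(x)\in J,\qquad\pi^{-1}(g(x))\in I.$$
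If $g(x)=x$, this is impossible, since $I\cap J=\emptyset$. Otherwise the three images $\pi(x)$, $x$ and $g(x)$ are distinct. There are then at most $k^3N/(n)_3=O(M/\sqrt n)$ such vertices. Delete the $o(M)$ arcs that meet them, and apply the second part of Lemma 3.2. ∎

Several outside elements may restrict the same part of $F$, so their costs need not add. The next definition counts elements whose costs do add. Let $w_0:=\lceil n^{0.47}\rceil$.

**Definition 3.5.** A sequence $g_1,\dots,g_w$ in $A_n\setminus F$, with repetitions allowed, is

- **left-separated** if there are points $i_1,\dots,i_w$ such that the sets $\{i_a,g_a(i_a)\}$ are pairwise disjoint subsets of $I$;
- **product-separated** if the points $g_a(x)$ are distinct and lie outside $I$, and each set
$$J_a:=g_a^{-1}(I)\setminus\bigcup_{b<a}g_b^{-1}(I)$$
has at least $k/2$ elements.

The **width** of $S\subseteq A_n\setminus F$ is the largest $w\le w_0$ such that $S$ contains a sequence of length $w$ of one of these two kinds.

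Every $g\notin F$ satisfies $g(I)\cap I\ne\emptyset$ or $g(x)\notin I$. Hence every nonempty $S$ has width at least one.

**Lemma 3.6.** *If $S$ has width $w$, then $Z(\Gamma(S))\le(1+\lambda)^{|F|}\theta^{wM/25}$.*

*Proof.* We find in $\Gamma(S)$ a digraph with at least $(1-o(1))wM/(4e)$ arcs in which all in-degrees and out-degrees are at most one. Since $8e<25$, Lemma 3.2 then completes the proof.

Suppose that $g_1,\dots,g_w$ is left-separated. For each $a$, take the left arcs of $g_a$ from $D_{x\to i_a}$ to $D_{x\to g_a(i_a)}$. Arcs with different indices have no common vertex. By Lemma 3.3(1), there are at least $(1-o(1))wM/e$ arcs in total.

Suppose instead that the sequence is product-separated. For each $a$, take the product arcs $\tau\to\sigma$ of $g_a$ with $\tau^{-1}(x)\in J_a$. By Lemma 3.3(2), each index supplies at least $(1-o(1))M/(4e)$ arcs. The sets $J_a$ are disjoint, so all out-degrees are at most one.

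If $\sigma$ is the head of arcs with indices $a\ne b$, then
$$\sigma(x)\in I,\qquad\sigma^{-1}(g_a(x))\in I,\qquad\sigma^{-1}(g_b(x))\in I.$$
The three images involved are distinct. So there are at most $k^3N/(n)_3=O(M/\sqrt n)$ such $\sigma$ for each pair $(a,b)$. Delete every arc that shares its head with another arc. This removes $O(w^2M/\sqrt n)$ arcs, which is $o(wM)$ because $w\le w_0$. All in-degrees are now at most one. ∎

## 4. Rooted sets

We now count the choices for the outside elements. We repeatedly use the following bound. For a finite set $U$ and $0<\eta\le1$, the subsets of $U$ with at most $\eta|U|$ elements have total weight at most
$$(e/\eta)^{\eta|U|}(1+\lambda)^{\eta|U|}=(1+\lambda)^{O(\eta|U|\log(e/\eta))}. \tag{4.1}$$

**Theorem 4.1** ([Gow08, Theorem 3.3]). *Let $H$ be a finite group with no nontrivial complex representation of dimension less than $d$. If $X_1,X_2,X_3\subseteq H$ satisfy $|X_1||X_2||X_3|>|H|^3/d$, then $X_1X_2\cap X_3\neq\emptyset$.*

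We apply this in cosets of a point stabilizer. This way of restricting a product-free set is taken from [KLM24].

**Corollary 4.2.** *If $A\subseteq A_n$ is product-free and $x,i,j\in[n]$, not necessarily distinct, then*
$$|A\cap D_{i\to j}|\,|A\cap D_{x\to i}|\,|A\cap D_{x\to j}|\le\frac{M^3}{n-2}.$$

*Proof.* The group $H=D_{x\to x}\cong A_{n-1}$ has no nontrivial representation of dimension less than $n-2$. Choose $u\in D_{x\to i}$ and $v\in D_{x\to j}$, and put
$$X_1=v^{-1}(A\cap D_{i\to j})u,\qquad X_2=u^{-1}(A\cap D_{x\to i}),\qquad X_3=v^{-1}(A\cap D_{x\to j}).$$
These are subsets of $H$ with $X_1X_2\cap X_3=\emptyset$. Apply Theorem 4.1. ∎

Theorem 1.2(2) does not determine $I$, since adding a point to $I$ changes $F(x,I)$ by much less than the permitted error. We choose $I$ from the set $A$ itself.

**Definition 4.3.** A product-free set $A$ is **rooted** at an admissible pair $(x,I)$ if
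$$I=\{y\in[n]:|A\cap D_{x\to y}|\ge n^{-0.1}M\} \tag{4.2}$$
and
$$|A\setminus F(x,I)|\le n^{0.45}M. \tag{4.3}$$
In this case we call $A\setminus F(x,I)$ a **stray set** for $(x,I)$.

**Lemma 4.4.** *The product-free sets $A$ for which neither $A$ nor $A^{-1}$ is rooted have total weight at most $(1+\lambda)^{\alpha-M}$.*

*Proof.* Let $A$ be product-free. By Theorem 1.2(2), after possibly inverting $A$, we can write $A=B\sqcup R$ with
$$B=A\cap F_0,\qquad F_0=F(x,I_0),\qquad|R|\le n^{0.34}M.$$
If $|A|<n^{0.34}M$, any $F_0$ will do. By (4.1), the inversion, the pair $(x,I_0)$ and the set $R$ together contribute a factor of at most
$$(1+\lambda)^{O(n^{0.34}M\log n)}=(1+\lambda)^{o(n^{0.35}M)}$$
to the total weight. Define $I$ by (4.2). We discard two families.

The first consists of the sets with $|F_0|<\alpha-n^{0.35}M$. The choices of $B$ have weight at most $(1+\lambda)^{|F_0|}$. So this family has weight at most $(1+\lambda)^{\alpha-n^{0.35}M/2}$. For all remaining sets, Lemma 2.2(3) gives $\big||I_0|-\sqrt{n/2}\big|\le n^{0.43}$.

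The second family consists of the remaining sets with $|I_0\setminus I|\ge n^{0.35}$. Fix $I_0\setminus I$, in at most $2^n$ ways. For each $i\in I_0\setminus I$, the choices of $B\cap D_{x\to i}$ have weight $(1+\lambda)^{o(M)}$ by (4.1). By (2.2), the choices of $B$ therefore have weight at most
$$(1+\lambda)^{\alpha-(e^{-1/2}-o(1))|I_0\setminus I|M}.$$
Since $e^{-1/2}>1/2$, this family also has weight at most $(1+\lambda)^{\alpha-n^{0.35}M/2}$.

It remains to show that every other $A$ is rooted at $(x,I)$. Corollary 4.2 with $i=j=x$ gives $|A\cap D_{x\to x}|\le(n-2)^{-1/3}M$, so $x\notin I$. Each point of $I\setminus I_0$ accounts for at least $n^{-0.1}M$ elements of $R$, so $|I\setminus I_0|\le n^{0.44}$. Thus $(x,I)$ is admissible.

Let $\sigma\in F_0\setminus F(x,I)$. Then either $\sigma(x)\in I_0\setminus I$, or $\sigma(i)=j$ for some $i,j\in I$ that are not both in $I_0$. Consequently
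$$|F_0\setminus F(x,I)|\le n^{0.35}M+2n^{0.44}|I|\cdot\frac{|I_0|N}{(n)_2}=O(n^{0.44}M).$$
Adding $|R|$ gives (4.3). ∎

**Lemma 4.5.** *Let $(x,I)$ be admissible and let $1\le w\le w_0$. The stray sets for $(x,I)$ of width $w$ have total weight at most $(1+\lambda)^{o(wM)}$.*

*Proof.* If $w=w_0$, then (4.1) and (4.3) bound the weight by $(1+\lambda)^{O(n^{0.45}M\log n)}$, which suffices.

Let $w<w_0$ and $k=|I|$. Let $S=A\setminus F(x,I)$ have width $w$, where $A$ is rooted at $(x,I)$. Choose in $S$ a longest left-separated sequence and a longest product-separated sequence. Each has length at most $w$, and either may be empty. Let $C$ be the union of the sets $\{i_a,g_a(i_a)\}$ from the first sequence. From the second, let $Y$ be the set of points $g_a(x)$ and let $K=\bigcup_a g_a^{-1}(I)$. Then
$$|C|\le2w,\qquad|Y|\le w,\qquad Y\cap I=\emptyset,\qquad|K|\le wk\le n^{0.97}.$$
There are at most $8^n$ choices for $(C,Y,K)$. Fix one.

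Neither sequence can be extended. Hence every $g\in S$ is of at least one of the following types.

- **(a)** $g\in D_{i\to j}$ for some $i,j\in I$ with $\{i,j\}\cap C\ne\emptyset$.
- **(b)** $g\in D_{x\to y}$ for some $y\in Y$.
- **(c)** $|g^{-1}(I)\cap K|>k/2$.

Indeed, if $g(x)\in I$, then $g(I)\cap I\neq\emptyset$, and (a) holds. If $g(x)\notin I$, then (b) or (c) holds.

For type (a), there are at most $4wk$ pairs $(i,j)$. For each of them, Corollary 4.2 and (4.2) give $|S\cap D_{i\to j}|\le2n^{-0.8}M$. By (4.1), the choices of these elements have weight at most $(1+\lambda)^{O(wn^{-0.3}M\log n)}$.

For type (b), (4.2) gives $|S\cap D_{x\to y}|<n^{-0.1}M$ for each $y\in Y$. These choices have weight at most $(1+\lambda)^{O(wn^{-0.1}M\log n)}$.

For type (c), note that $g^{-1}(I)$ is a uniformly random $k$-set when $g$ is uniform in $A_n$. The number of permutations of type (c) is therefore at most
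$$2^k(|K|/n)^{k/2}N\le(2n^{-0.015})^kN=o(M).$$
All subsets of this set together have weight $(1+\lambda)^{o(M)}$.

Assign each element of $S$ to the first of the listed sets that contains it. This partitions $S$ into parts satisfying the size bounds above. Multiplying the three weights and the factor $8^n$ proves the lemma. ∎

## 5. Proof of Theorem 1.3

We restate the theorem in the notation of Section 2.

**Theorem 1.3.** *Uniformly for $\lambda\ge\lambda_0$, we have $E_n(\lambda)=(1+\lambda)^{\alpha}\theta^{(1+o(1))M/(2e)}$.*

*Proof.* We begin with the upper bound. By (3.1), the sets in Lemma 4.4 have weight at most $(1+\lambda)^\alpha\theta^M$, which is small enough. Inversion preserves both weight and being exceptional. So, at the cost of a factor $2^{O(n)}$, it suffices to consider the exceptional sets $A$ rooted at one fixed pair $(x,I)$.

Put $F=F(x,I)$ and $S=A\setminus F$. As $A$ is exceptional, $S$ is nonempty and has some width $w$ with $1\le w\le w_0$. Let
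$$u_w:=\max\{M/(2e),\,wM/25\}.$$
The graph $\Gamma(S)$ contains $\Gamma(\{g\})$ for every $g\in S$, and $|F|\le\alpha$. Lemmas 3.4 and 3.6 therefore give
$$Z(\Gamma(S))\le(1+\lambda)^{\alpha}\theta^{(1-o(1))u_w}.$$
The set $A\cap F$ is independent in $\Gamma(S)$. By Lemma 4.5 and (3.1), the sets $A$ whose stray set has width $w$ have total weight at most
$$(1+\lambda)^{\alpha+o(wM)}\theta^{(1-o(1))u_w}=(1+\lambda)^{\alpha}\theta^{(1-o(1))u_w}\le(1+\lambda)^{\alpha}\theta^{(1-o(1))M/(2e)}.$$
Here we used $wM\le25u_w$. Summing over $w\le w_0$ proves the upper bound.

For the lower bound, let $F=F(x,I)$ have size $\alpha$. The pair $(x,I)$ is admissible by Lemma 2.2(3). By Lemma 2.4, we can choose $g\in F^{-1}\setminus F$. Then
$$g(I)\cap I=\emptyset,\qquad i_0:=g^{-1}(x)\in I.$$
For $\sigma\in F$, we have $g\sigma(x)\in g(I)$, so $g\sigma\notin F$. We also have $\sigma g(i_0)=\sigma(x)\in I$, so $\sigma g\notin F$. Hence the only edges of $\Gamma(\{g\})$ are the product arcs of $g$.

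Delete from $F$ every vertex that is both a head and a tail of a product arc. Delete $g^2$ as well, if it lies in $F$. By Lemma 3.4, we have deleted $o(M)$ vertices, and at most $(1+o(1))M/(2e)$ arcs remain.

Let $B$ be an independent set of the remaining graph. Then $B\cup\{g\}$ is product-free, for the following reasons.

- A solution of $ab=c$ that does not involve $g$ would lie in $F$.
- A solution with $g$ in exactly one position would give an edge inside $B$.
- A solution with $g$ in at least two positions would require $g^2\in B$ or would involve the identity. The identity is not in $F\cup\{g\}$.

By the second part of Lemma 3.2, the sets $B\cup\{g\}$ have total weight at least
$$\lambda(1+\lambda)^{\alpha-o(M)}\theta^{(1+o(1))M/(2e)}. \tag{5.1}$$

If such a set lies in a Crane set $F'$, then $F'\ne F$ and $B\subseteq F\cap F'$. By Lemma 2.4 and (3.1), these sets have total weight at most $2^{O(n)}\lambda(1+\lambda)^{\alpha}\theta^{M/2}$. This is less than half of (5.1) for large $n$. All the other sets are exceptional. Since $\lambda\ge\lambda_0$, the lower bound follows from (5.1) and (3.1). ∎

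## 6. Proof of Theorem 1.4 and other applications

### 6.1. The number of product-free sets

*Proof of Theorem 1.4.* There are $2n\binom{n-1}{k}$ labels $(x,I,\pm)$ with $|I|=k$. By Lemma 2.4 and the Bonferroni inequalities, the number of sets that lie in some Crane set is
$$2n\sum_{k=1}^{\lfloor n/2\rfloor}\binom{n-1}{k}2^{f_k}-R,\qquad\text{where }\ 0\le R\le2^{\alpha-M/2+O(n)}.$$
The other product-free sets are the exceptional ones. By Theorem 1.3 with $\lambda=1$, their number is
$$E_n(1)=2^\alpha(3/4)^{(1+o(1))M/(2e)}.$$
Since $\log_2(4/3)/(2e)<0.08$, we have $R=o(E_n(1))$. This proves (1.1).

By Lemma 2.2(1), the terms of the sum with $k\neq k_n$ total at most $2^{\alpha-\alpha/n^3+O(n)}=o(2^\alpha)$. Also $E_n(1)=o(2^\alpha)$. This proves (1.2). It also shows that all but $o(2^\alpha)$ product-free sets lie in a Crane set of size $\alpha$. ∎

### 6.2. The largest exceptional set

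**Theorem 6.1.** *The largest product-free subset of $A_n$ that lies in no Crane set has size*
$$\alpha-\Big(\frac1{2e}+o(1)\Big)\frac{|A_n|}{n}.$$

*Proof.* Call this size $\beta_n$. It is the degree of the polynomial $E_n(\lambda)$. Fix $\varepsilon>0$. By the uniformity in Theorem 1.3, for every sufficiently large $n$ and all $\lambda\ge1$,
$$\theta^{(1+\varepsilon)M/(2e)}\le\frac{E_n(\lambda)}{(1+\lambda)^{\alpha}}\le\theta^{(1-\varepsilon)M/(2e)}.$$
Keep $n$ fixed, take logarithms, divide by $\log\lambda$, and let $\lambda\to\infty$. Since $\log\theta/\log\lambda\to-1$, we obtain
$$(1-\varepsilon)\frac{M}{2e}\le\alpha-\beta_n\le(1+\varepsilon)\frac{M}{2e}.$$
As $M=|A_n|/n$, the theorem follows. ∎

### 6.3. Sets of a given size

**Theorem 6.2.** *Fix $\varepsilon>0$. Uniformly for integers $m$ with $\varepsilon\alpha\le m<\alpha$, the proportion of product-free $m$-subsets of $A_n$ that are exceptional is at most*
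$$\big(1-m^2/\alpha^2\big)^{(1-o(1))(n-1)!/(4e)}.$$

*Proof.* Take $\lambda=m/(\alpha-m)$. Then $\lambda\ge\varepsilon$ and $\theta=1-m^2/\alpha^2$. There are at most $\lambda^{-m}E_n(\lambda)$ exceptional sets of size $m$.

There are at least $\binom{\alpha}{m}$ product-free sets of size $m$. The term $\binom\alpha m\lambda^m$ is the largest in the expansion of $(1+\lambda)^\alpha$, so
$$\binom{\alpha}{m}\ge\frac{\lambda^{-m}(1+\lambda)^{\alpha}}{\alpha+1}.$$
Divide the two bounds and apply Theorem 1.3, noting that $\alpha+1=e^{o(M)}$. ∎

## 7. Future work

Our results concern the alternating groups only, and they leave three natural questions open.

1. How small can $m$ be while almost all product-free $m$-subsets of $A_n$ still lie in Crane sets? The abelian results of [ABMS14] suggest a threshold of the form $|A_n|^{1/2+o(1)}$. Our method stops far short of this, because Theorem 1.2(2) says nothing about sets of density below $n^{-0.66}$.

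2. Let $G$ be a finite simple group of Lie type, and let $\alpha(G)$ be the largest size of a product-free subset. Does $G$ have $2^{(1+o(1))\alpha(G)}$ product-free subsets as $|G|\to\infty$? Our approach would need a stability theorem for these groups.

3. How many inclusion-maximal product-free subsets does $A_n$ have? This calls for counting maximal independent sets in the graphs $\Gamma(S)$.
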